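\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{exm}{Example}
\newtheorem{rem}{Remark}

\newcommand{\Min}{\operatorname{Min}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bu}{\bullet}

\title{Long Cycle Factorizations: a Genus-Preserving Bijection for Any Number of Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We count the factorizations of a long cycle into $r$ permutations with given numbers of cycles. For general $r$, the known bijections apply to colored factorizations. They mix all genera, and an individual number is then recovered by an alternating sum. We give an explicit bijection for each individual number, valid for every $r$ and every genus. It runs in polynomial time and keeps track of the set of cycle minima of every factor. A variant allows one factor to have an arbitrary cycle type. The generating series of Jackson and Vassilieva follows by summation.

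\section{Introduction}

Let $[n]=\{1,\ldots,n\}$ and let $\gamma_n=(1\,2\ldots n)\in S_n$. Permutations are composed from right to left. We write $\ell(\alpha)$ for the number of cycles of $\alpha$ and $\Min(\alpha)$ for the set of the least elements of these cycles. For $\bp=(p_1,\ldots,p_r)$, let $\kappa^n_{\bp}$ be the number of factorizations $\alpha_1\cdots\alpha_r=\gamma_n$ with $\ell(\alpha_i)=p_i$. This number is zero unless
\begin{equation}\label{eq:genus}
\sum_{i=1}^r(n-p_i)=n-1+2g
\end{equation}
for an integer $g\geq0$, the \emph{genus}.

The main theorem of Vassilieva \cite{V} computes bijectively the coefficients of $\sum_{\bp}\kappa^n_{\bp}\prod_i x_i^{p_i}$ in the basis $\prod_i\binom{x_i}{p_i}$. We construct a bijection for each number $\kappa^n_{\bp}$ separately, and even for each choice of the sets $\Min(\alpha_i)$.

For $k\geq2$, consider the alphabet of $2k-2$ letters
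\[
A_k=\{2,3,\ldots,k-1\}\cup\{k_1,k_2,\ldots,k_k\},
\]
and put $A_1=\emptyset$. The letter $j$ has \emph{value} $j$, and the letters $k_1,\ldots,k_k$ all have value $k$. A \emph{table} is an array with $r$ rows and $n$ columns in which each entry of column $k$ is either blank or a letter of $A_k$. A value is \emph{odd} in a table if it occurs an odd number of times. An \emph{odd table} is a table in which all the values $2,\ldots,n$ are odd.

\begin{thm}[Main result]\label{thm:main}
Let $B_1,\ldots,B_r$ be subsets of $[n]$ containing $1$, whose sizes $p_i$ satisfy \eqref{eq:genus}. There is an explicit bijection, computable in both directions in time polynomial in $n$ and $r$, between
\begin{itemize}
\item $n\,4^g$ copies of the set of tuples $(\alpha_1,\ldots,\alpha_r)$ in $S_n$ such that $\Min(\alpha_i)=B_i$ for all $i$ and $\alpha_1\cdots\alpha_r$ is an $n$-cycle, and
\item the odd tables in which, for all $i$, the blanks of row $i$ lie exactly in the columns of $B_i$.
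\end{itemize}
In particular, $n!\,4^g\,\kappa^n_{\bp}$ is the number of odd tables with $p_i$ blanks in row $i$.
\end{thm}

Let $o(m,p)$ be the number of permutations of $[m]$ with $p$ cycles, all of odd length. For $\mathbf m=(m_1,\ldots,m_r)$, let $N(\mathbf m)$ be the number of $(n-1)$-tuples of subsets of $[r]$ of odd size in which each $i$ appears $n-m_i$ times. Counting the tables row by row gives a sum of nonnegative terms.

\begin{thm}[Corollary]\label{thm:cor}
Under \eqref{eq:genus},
\[
\kappa^n_{\bp}=\frac{n!^{\,r-1}}{4^g}\sum_{\mathbf m\in[n]^r}N(\mathbf m)\prod_{i=1}^r\frac{o(m_i,p_i)}{m_i!}.
\]
\end{thm}

We can also add a factor of any given cycle type. An \emph{odd marking} of a permutation is a set of points that meets each of its cycles in an odd number of elements.

\begin{thm}[One factor of given type]\label{thm:type}
Let $\sigma\in S_n$, and let $B_1,\ldots,B_r$ be subsets of $[n]$ containing $1$, with $\sum_i(n-|B_i|)=\ell(\sigma)-1+2g$ for an integer $g\geq0$. There is an explicit polynomial-time bijection between
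\begin{itemize}
\item $4^g$ copies of the set of tuples $(\alpha_1,\ldots,\alpha_r,\omega)$ in $S_n$ such that $\Min(\alpha_i)=B_i$ and $\alpha_1\cdots\alpha_r\,\omega\sigma\omega^{-1}$ is an $n$-cycle, and
\item the union over $m\in[n]$ of $(m-1)!\,(n-m)!$ copies of the set of pairs made of an odd marking of $\sigma$ of size $m$ and a table with blanks $B_1,\ldots,B_r$ having exactly $m-1$ odd values.
\end{itemize}
\end{thm}

\subsection{Background}

Jackson \cite{J} obtained the generating series of the $\kappa^n_{\bp}$ from the characters of $S_n$. Bijections for colored, or partitioned, factorizations were found by Schaeffer and Vassilieva \cite{SV} for $r=2$ and by Vassilieva \cite{V} for all $r$. Bernardi and Morales \cite{BM1,BM2} proved Jackson's formula combinatorially for all $r$. None of these constructions retains the genus.

Positive formulas in fixed genus are due to Goupil and Schaeffer \cite{GS} for $r=2$ and to Poulalhon and Schaeffer \cite{PS} for all $r$. They allow arbitrary cycle types and rely on characters. The work closest to ours is that of Chapuy, F\'eray and Fusy \cite{CFF}. Building on Chapuy's trisections \cite{C}, they proved the formula of \cite{GS} with a genus-preserving bijection. That bijection is extracted from a many-to-many correspondence by Hall's marriage theorem. They point out that it does not apply to more than two factors, and they give partial results for $r=3$. To our knowledge, no genus-preserving bijection has been published for general $r$.

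The power of $4$ and the role of odd sizes in our statements come from \cite{GS,PS,CFF}. Our construction is different from theirs: it carries an odd marking along a product of transpositions. The contribution of this paper is the bijections. The cardinalities involved are also accessible through hook characters. For instance, those of Theorem~\ref{thm:main} can be extracted from the formula of Burman and Zvonkine \cite{BZ} with the Jucys--Murphy weights of Chapuy and Douvropoulos \cite{CD}. We do not obtain a bijection when two or more cycle types are prescribed, so the full formula of \cite{PS} is not covered.

Section~\ref{sec:objects} introduces the objects. The bijection is described in Section~\ref{sec:bij} and justified in Section~\ref{sec:proof}. Section~\ref{sec:type} proves Theorem~\ref{thm:type}. Section~\ref{sec:jackson} derives Theorem~\ref{thm:cor} and Jackson's formula.

\section{Sorted sequences, marked sequences and words}\label{sec:objects}

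For finite sets, $X+X'$ is the disjoint union and $aX$ is $[a]\times X$. We write $X\simeq X'$ when we have an explicit bijection. A choice among $a$ integers is identified with its rank in $[a]$. We identify $aX+bX$ with $(a+b)X$ by concatenation, and $a(bX)$ with $(ab)X$ lexicographically.

\subsection{Sorted sequences}

Let $\be=(e_2,\ldots,e_n)$ be a sequence of nonnegative integers with sum $E$. A \emph{sorted sequence} of type $\be$ is a sequence $(t_1,\ldots,t_E)$ of transpositions. Its first $e_2$ terms have larger element $2$, the next $e_3$ terms have larger element $3$, and so on. The following lemma combines the decomposition of Jucys \cite{Ju} with the usual commutation moves.

\begin{lem}\label{lem:sort}
Let $B_1,\ldots,B_r\subseteq[n]$ contain $1$, and put $e_k=\#\{i:k\notin B_i\}$. The tuples $(\alpha_1,\ldots,\alpha_r)$ with $\Min(\alpha_i)=B_i$ are in explicit bijection with the sorted sequences of type $\be$, and $\alpha_1\cdots\alpha_r=t_1\cdots t_E$.
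\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $\alpha_i'\in S_{n-1}$ be obtained by erasing $n$ from its cycle in $\alpha_i$, so that $\Min(\alpha'_i)=B_i\setminus\{n\}$. If $n\in B_i$, then $\alpha_i=\alpha_i'$. Otherwise $\alpha_i=\alpha_i'\,(a_i\ n)$ for a unique $a_i\in[n-1]$, and every $a_i$ is possible. Since $(a\ n)\beta=\beta\,(\beta^{-1}(a)\ n)$ for $\beta\in S_{n-1}$,
\[
\alpha_1\cdots\alpha_r=\alpha_1'\cdots\alpha_r'\prod_{i:\,n\notin B_i}(b_i\ n),
\qquad b_i=(\alpha'_{i+1}\cdots\alpha'_r)^{-1}(a_i),
\]
where the product is in increasing order of $i$. Given the $\alpha'_i$, the $a_i$ and the $b_i$ determine each other. The $(b_i\ n)$ are the last $e_n$ terms of the sequence, and the earlier terms come from $(\alpha'_1,\ldots,\alpha'_r)$.
\end{proof}

\subsection{Marked sequences}

Multiplying a permutation on the right by $(x\ y)$ either splits a cycle or merges two cycles. It splits a cycle exactly when $x$ and $y$ lie in the same cycle. We speak of a \emph{cut} and of a \emph{join}, respectively. A term $t_j$ of a sequence is a cut if it cuts $t_1\cdots t_{j-1}$.

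\begin{defn}[Marked sequences]
A marked sequence is a sorted sequence together with a \emph{color} in $\{0,1\}^2$ for each cut and an odd marking of the product $t_1\cdots t_E\in S_n$. The elements of the marking are called marks.
\end{defn}

\subsection{Words}

\begin{defn}[Words]
A word of type $\be$ consists of $e_2$ letters of $A_2$, followed by $e_3$ letters of $A_3$, and so on up to $A_n$.
\end{defn}

Reading the letters column by column identifies the tables with blanks $B_1,\ldots,B_r$ with the words of the type $\be$ given in Lemma~\ref{lem:sort}. Values and odd values are defined for words as for tables.

\begin{exm}
Take $n=3$, $r=2$ and $B_1=B_2=\{1\}$, so that $\be=(2,2)$ and $g=1$. In an odd table, column $2$ holds any two letters among $2_1,2_2$. Column $3$ holds the letter $2$ and one of $3_1,3_2,3_3$, in either order. This gives $4\cdot6=3!\cdot4$ tables, in accordance with $\kappa^3_{1,1}=1$.
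\end{exm}

We prove the following statement, which places no restriction on the product.

\begin{thm}\label{thm:general}
For every $\be$ and every $m\in[n]$, the marked sequences of type $\be$ with $m$ marks are in explicit bijection with the words of type $\be$ having exactly $n-m$ odd values. Both directions take time polynomial in $n$ and $E$.
\end{thm}

Theorem~\ref{thm:main} is the case $m=1$. Indeed, a permutation has an odd marking of size $1$ only if it is an $n$-cycle, and it then has $n$ of them. A sequence whose product is an $n$-cycle has $n-1$ more joins than cuts. As $E=n-1+2g$, it has $g$ cuts and $4^g$ colorings. It remains to apply Lemma~\ref{lem:sort}. For the last assertion of the theorem, note that each of the $(n-1)!$ cycles of length $n$ has $\kappa^n_{\bp}$ factorizations.

\section{Bijection between marked sequences and words}\label{sec:bij}

\subsection{Removing a transposition}\label{sec:remove}

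Fix $k\geq2$ and $\pi\in S_k$, and let $C=(c_1\,c_2\ldots c_{l-1}\,k)$ be the cycle of $\pi$ containing $k$. Let $\cM^\bu_m$ and $\cM^\circ_m$ be the sets of odd markings of $\pi$ of size $m$ that do and do not contain $k$, respectively. They are empty for $m=0$ and $m=k+1$. If an odd marking $M$ does not contain $k$, it contains some $c_j$. We write $f(M)$ for the one of least index.

An \emph{extension} of $\pi$ consists of a point $x\in[k-1]$, a color $(u,v)\in\{0,1\}^2$ if $x\in C$, and an odd marking $M'$ of $\pi\,(x\ k)$. Let $\cE^\bu_m$ and $\cE^\circ_m$ be the sets of extensions with $|M'|=m$ and with $k\in M'$ and $k\notin M'$, respectively.

A \emph{move} is a triple $(M,x,t)$, where $M$ is an odd marking of $\pi$ and
\begin{itemize}
\item either $x\in[k-1]$ and $t\in\{x,k\}$,
\item or $x\in\{-1,0\}$, $t=k$ and $k\notin M$.
\end{itemize}
Its \emph{outcome} is the symmetric difference $M\triangle\{t\}$. We turn an extension into a move as follows.

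\medskip\noindent\textbf{Joins.} Suppose that $x$ lies in a cycle $D\neq C$. Exactly one of $M'\cap C$ and $M'\cap D$ has even size. Put $t=k$ in the first case and $t=x$ in the second. The move is $(M'\triangle\{t\},x,t)$.

\medskip\noindent\textbf{Cuts.} Suppose that $x=c_j$. Then $C$ splits into $(c_1\ldots c_j)$ and $(c_{j+1}\ldots c_{l-1}\,k)$. Let $q_1<\cdots<q_s$ be the indices $q\in[l-1]$ with $c_q\in M'$, and put $q_0=0$ and $q_{s+1}=l$. The \emph{gaps}
\[
G_i=\{q_i,\ldots,q_{i+1}-1\},\qquad 0\leq i\leq s,
\]
partition $\{0,\ldots,l-1\}$. Since $M'$ is an odd marking of $\pi\,(x\ k)$, the index $j$ lies in a gap $G_i$ with $i$ odd. Moreover, $s$ is odd if $k\in M'$ and even if $k\notin M'$. Put $i'=i-1$ in the first case and $i'=i+1$ in the second.
\begin{itemize}
\item[(i)] If $u=0$, put $(M'',j'')=(M',j)$. If $u=1$, displace the mark separating $G_i$ from $G_{i'}$ so that these two gaps exchange their lengths. Call the new set $M''$, and let $j''$ have the same rank in the new gap $G_{i'}$ as $j$ had in the old gap $G_i$.
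\item[(ii)] If $j''\geq1$, put $x''=c_{j''}$, and put $t=x''$ if $v=0$ and $t=k$ if $v=1$. If $j''=0$, put $x''=-v$ and $t=k$. The move is $(M''\triangle\{t\},x'',t)$.
\end{itemize}

\noindent\textbf{Adjustment.} Suppose that the move just obtained is $(M,x,x)$, where $k\notin M$ and $x$ is the largest element of $M\setminus\{f(M)\}$. We then replace it by
\[
\bigl((M\setminus\{f(M)\})\cup\{k\},\ f(M),\ k\bigr).
\]

\begin{lem}\label{lem:step}
For $1\leq m\leq k$, this construction gives
\begin{align*}
\cE^\bu_m&\simeq(k+1)\,\cM^\circ_{m-1}+m\,\cM^\bu_{m+1}+(k-m+1)\,\cM^\bu_{m-1},\\
\cE^\circ_m&\simeq(k-1)\,\cM^\bu_{m+1}+(m-1)\,\cM^\circ_{m+1}+(k-m)\,\cM^\circ_{m-1}.
\end{align*}
\end{lem}

\begin{exm}
Let $\pi=(1\,2\,3\,4\,5)$, $x=1$ and $M'=\{1,2\}$. The gaps are $\{0\}$, $\{1\}$ and $\{2,3,4\}$. For $u=0$ the two moves are $(\{2\},1,1)$ and $(\{1,2,5\},1,5)$. For $u=1$ we get $M''=\{1,4\}$ and $j''=4$, and the two moves are $(\{1\},4,4)$ and $(\{1,4,5\},4,5)$. No adjustment occurs.
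\end{exm}

Now fix a type $(e_2,\ldots,e_k)$. Let $X^\bu_m$ and $X^\circ_m$ be the sets of marked sequences of this type with $m$ marks in which $k$ is marked and unmarked, respectively. A hat denotes the corresponding sets for the type $(e_2,\ldots,e_k+1)$. We apply Lemma~\ref{lem:step} with $\pi$ equal to the product of all terms but the last. This gives
\begin{equation}\label{eq:X}
\begin{aligned}
\widehat X^\bu_m&\simeq(k+1)\,X^\circ_{m-1}+m\,X^\bu_{m+1}+(k-m+1)\,X^\bu_{m-1},\\
\widehat X^\circ_m&\simeq(k-1)\,X^\bu_{m+1}+(m-1)\,X^\circ_{m+1}+(k-m)\,X^\circ_{m-1}.
\end{aligned}
\end{equation}

\subsection{Removing a letter}

Consider the words of type $(e_2,\ldots,e_k)$ with exactly $k-m$ odd values. Let $Y_m$ be the set of those in which $k$ is not odd. Let $Z_m$ be the set of those in which $k$ is odd and the last letter of value $k$ is $k_1$. By changing the index of that letter, we identify the words in which $k$ is odd with $kZ_m$. Removing the last letter of a word gives
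\begin{equation}\label{eq:Y}
\begin{aligned}
\widehat Y_m&\simeq k^2\,Z_{m-1}+(m-1)\,Y_{m+1}+(k-m+1)\,Y_{m-1},\\
\widehat Z_m&\simeq Y_{m+1}+m\,Z_{m+1}+(k-m)\,Z_{m-1}.
\end{aligned}
\end{equation}
In each line, the first term accounts for a last letter of value $k$. The second accounts for a last letter in $\{2,\ldots,k-1\}$ whose value is not odd in the shorter word, and the third for one whose value is odd there. The coefficients count these values. For example, a word of $Z_{m+1}$ has $k-m-2$ odd values in $\{2,\ldots,k-1\}$, which leaves $m$ others.

\subsection{The recursive construction}\label{sec:rec}

We build simultaneously, for all $m\in[k]$, bijections
\begin{equation}\label{eq:link}
X^\circ_m\simeq(k-1)\,Z_m,\qquad X^\bu_m\simeq Y_m+Z_m .
\end{equation}
Their union is $X^\circ_m+X^\bu_m\simeq Y_m+kZ_m$, which is the bijection of Theorem~\ref{thm:general} for $n=k$. For $n=1$, that theorem just matches the empty sequence with the empty word.

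If $e_k=0$, then $k$ is a fixed point of the product and must be marked, while the value $k$ does not occur in the word. So $X^\circ_m$ and $Z_m$ are empty, and $X^\bu_m\simeq Y_m$ is the bijection for the type $(e_2,\ldots,e_{k-1})$ with $m-1$ marks. (Both sets are empty if $m=1$.)

To pass from $e_k$ to $e_k+1$, we remove the last transposition by \eqref{eq:X} and apply \eqref{eq:link} to the shorter marked sequence. We then regroup the copies and append a letter by \eqref{eq:Y}.

\section{Proof of the bijection}\label{sec:proof}

Two points need a proof: Lemma~\ref{lem:step}, and the fact that the copies can be regrouped.

\subsection{Invertibility of the removal of a transposition}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Call a move \emph{blocked} if $x=c_j$ for some $j\in[l-1]$ and its outcome contains none of $c_1,\ldots,c_j,k$. We first show that, before the adjustment, the construction is a bijection from the extensions onto the unblocked moves.

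Joins correspond to the moves with $x\in[k-1]\setminus C$. Indeed, the outcome of such a move has an even number of points in the cycle containing $t$ and an odd number in every other cycle. It is therefore an odd marking of $\pi\,(x\ k)$, and it determines $t$.

For cuts, let $\mathcal Q$ be the family of sets that meet $C$ in an even number of points and every other cycle of $\pi$ in an odd number. Without its color, a cut is a pair $(M',j)$ with $M'\in\mathcal Q$ and $j$ in a gap of odd index.
\begin{itemize}
\item If $k\in M'$, the gaps are paired as $(G_0,G_1),\ldots,(G_{s-1},G_s)$.
\item If $k\notin M'$, they are paired as $(G_1,G_2),\ldots,(G_{s-1},G_s)$, and $G_0$ is left alone.
\end{itemize}
The exchange in (i) is undone by exchanging the same two gaps again. It changes neither the number of marks nor the status of $k$. Thus (i) is a bijection from the triples $(M',j,u)$ onto the pairs $(M'',j'')$ with $M''\in\mathcal Q$ and $0\leq j''\leq l-1$, subject only to $j''\notin G_0$ when $k\notin M''$. In (ii), the set $M''$ becomes the outcome of the move, and the move determines $j''$ and $v$. The excluded pairs with $j''\geq1$ are exactly those that would give blocked moves. The pairs with $j''=0$ give each move with $x\in\{-1,0\}$ once. This proves the claim.

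In all cases the outcome has the same size as $M'$, and it contains $k$ if and only if $M'$ does. We now list the unblocked moves with an outcome of size $m$.

Suppose that the outcome contains $k$. No such move is blocked. If $t=k$, then $M\in\cM^\circ_{m-1}$ and $x$ has $k+1$ values. If $t=x\in M$, then $M\in\cM^\bu_{m+1}$ and $x$ has $m$ values. If $t=x\notin M$, then $M\in\cM^\bu_{m-1}$ and $x$ has $k-m+1$ values. This is the first formula.

Suppose that the outcome does not contain $k$. There are three cases.
\begin{itemize}
\item[(a)] $t=x\notin M$. Then $M\in\cM^\circ_{m-1}$, the point $x$ has $k-m$ values, and no move is blocked.
\item[(b)] $t=x\in M$. Then $M\in\cM^\circ_{m+1}$, and the move is blocked only for $x=f(M)$. This leaves $m\geq1$ values of $x$.
\item[(c)] $t=k$. Then $M\in\cM^\bu_{m+1}$ and $x\in[k-1]$. The move is blocked when $x=c_j$ and $M$ contains none of $c_1,\ldots,c_j$.
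\end{itemize}
The map $M\mapsto((M\setminus\{f(M)\})\cup\{k\},f(M),k)$ is a bijection from $\cM^\circ_{m+1}$ onto the blocked moves of (c). Its inverse takes the mark from $k$ back to $x$. So the adjustment removes one value of $x$ for each $M$ in (b), and it fills each blocked move of (c) exactly once. After it, $x$ has $m-1$ values in (b) and $k-1$ values in (c). This is the second formula.
\end{proof}

\subsection{Regrouping the copies}

Part (a) of the next lemma completes the construction of Section~\ref{sec:rec}. Part (b) is used in Section~\ref{sec:type}.

\begin{lem}\label{lem:regroup}
Consider families of sets that are empty for $m=0$ and $m=k+1$ and that satisfy \eqref{eq:X} and \eqref{eq:Y} for $m\in[k]$. If either of the following properties holds for all $m$, then it holds for the sets with a hat:
\begin{itemize}
\item[(a)] $X^\circ_m\simeq(k-1)Z_m$ and $X^\bu_m\simeq Y_m+Z_m$;
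\item[(b)] $X^\circ_m\simeq Z_m$ and $(k-1)X^\bu_m\simeq Y_m+Z_m$.
\end{itemize}
\end{lem}

\begin{proof}
Put
\[
P=(k^2-1)Z_{m-1}+m\,(Y_{m+1}+Z_{m+1})+(k-m+1)(Y_{m-1}+Z_{m-1}).
\]
By \eqref{eq:Y}, both $P$ and $\widehat Y_m+\widehat Z_m$ are identified with
\[
m\,Y_{m+1}+m\,Z_{m+1}+(k-m+1)\,Y_{m-1}+(k^2+k-m)\,Z_{m-1}.
\]
The first line of \eqref{eq:X} gives $\widehat X^\bu_m\simeq P$ under (a), and $(k-1)\widehat X^\bu_m\simeq P$ under (b). Next put
\[
P'=(Y_{m+1}+Z_{m+1})+(m-1)Z_{m+1}+(k-m)Z_{m-1}\simeq\widehat Z_m .
\]
The second line of \eqref{eq:X} gives $\widehat X^\circ_m\simeq(k-1)P'$ under (a), and $\widehat X^\circ_m\simeq P'$ under (b).
\end{proof}

In either direction, each step makes one recursive call and a polynomial number of elementary operations. There are $E+n-1$ steps. This proves Theorem~\ref{thm:general}, and hence Theorem~\ref{thm:main}.

\begin{rem}
The numbers $|Y_m|$ and $|Z_m|$ can be tabulated from \eqref{eq:Y}. A uniform odd table with given blanks can therefore be drawn in polynomial time, and so can a uniform tuple of Theorem~\ref{thm:main}. The theorem also tells us when such a tuple exists. Under \eqref{eq:genus}, the condition is $e_k+\cdots+e_n\geq n-k+1$ for $2\leq k\leq n$. It is necessary because a letter of value at least $k$ lies in a column of index at least $k$. Conversely, it allows us to place the values $n,n-1,\ldots,2$ once each, and the other $2g$ letters can be given the value $2$.
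\end{rem}

\section{A factor of given cycle type}\label{sec:type}

We prove Theorem~\ref{thm:type} with the same elementary step, but we now delete points instead of adding them. Let $\be$ be as in Lemma~\ref{lem:sort}.

\subsection{Runs}

A \emph{run} starts from $\Omega=[n]$ and $\pi=\sigma^{-1}$. It goes through stages $k=n,n-1,\ldots,2$, where stage $k$ has three parts.
\begin{itemize}
\item[(i)] Choose $y\in\Omega$.
\item[(ii)] Repeat $e_k$ times: choose $x\in\Omega\setminus\{y\}$ and replace $\pi$ by $\pi\,(x\ y)$, choosing a color if this is a cut.
\item[(iii)] If $\pi(y)=y$, the run fails. Otherwise erase $y$ from $\Omega$ and from its cycle in $\pi$.
\end{itemize}

Let $(\alpha_1,\ldots,\alpha_r,\omega)$ satisfy $\Min(\alpha_i)=B_i$, and let $(t_1,\ldots,t_E)$ be the sorted sequence of the $\alpha_i$. Choose $y=\omega^{-1}(k)$ at stage $k$, and use the transpositions $\omega^{-1}t_E\omega,\ldots,\omega^{-1}t_1\omega$ in this order. Every sequence of choices of points arises exactly once in this way. The product $\sigma^{-1}\omega^{-1}t_E\cdots t_1\omega$ is conjugate to the inverse of $\alpha_1\cdots\alpha_r\,\omega\sigma\omega^{-1}$.

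Erasing $y$ commutes with right multiplication by a permutation that fixes $y$. A permutation of at least two points has a single cycle if and only if it does not fix $y$ and it has a single cycle once $y$ is erased. Hence the run succeeds exactly when $\alpha_1\cdots\alpha_r\,\omega\sigma\omega^{-1}$ is an $n$-cycle. It then has $\ell(\sigma)-1$ more joins than cuts, and so it has $g$ cuts. The successful runs thus form the first set of Theorem~\ref{thm:type}.

\subsection{Lamp runs}

A \emph{lamp run} starts from an odd marking $M$ of $\sigma$ and from $n-1$ numbered lamps, of which the first $n-|M|$ are on. At stage $k=n,\ldots,2$ there remain $k-1$ lamps, and we proceed as follows.
\begin{itemize}
\item[(i)] Choose a remaining lamp and name it $k$.
\item[(ii)] Repeat $e_k$ times: either switch one of the other $k-2$ lamps, or switch lamp $k$ and choose an index in $[k]$.
\item[(iii)] If lamp $k$ is off, the run fails. Otherwise remove this lamp.
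\end{itemize}

Once all the lamps are named, the switches of stage $k$ can be read as letters of $A_k$. They form a table with blanks $B_1,\ldots,B_r$. The lamp run succeeds exactly when the odd values of this table are the names of the lamps that were initially off. If $|M|=m$, the table must therefore have $m-1$ odd values, and each such table is compatible with $(m-1)!\,(n-m)!$ namings. The successful lamp runs thus form the second set of Theorem~\ref{thm:type}.

\subsection{From runs to lamp runs}

Let $R_m(k)$ be the set of partial runs that reach the start of stage $k$, equipped with an odd marking of the current $\pi$ of size $m$. Let $L_m(k)$ be the set of partial lamp runs that reach the start of stage $k$ with $k-m$ remaining lamps on. Reaching stage $1$ means success. We show that $R_m(k)\simeq L_m(k)$ by descending induction on $k$. For $k=n$, both sets consist of the odd markings of $\sigma$ of size $m$. The case $k=m=1$ is Theorem~\ref{thm:type}.

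Consider a given moment of part (ii) of stage $k$. Split the partial runs equipped with an odd marking of size $m$ into $X^\bu_m$ and $X^\circ_m$, according to whether $y$ is marked. After we renumber $\Omega$ so that $y$ comes last, Lemma~\ref{lem:step} gives \eqref{eq:X}. Likewise, split the partial lamp runs with $k-m$ lamps on into $V_m$, where lamp $k$ is off, and $Z_m$, where it is on. Undoing the last switch gives
\begin{align*}
\widehat V_m&\simeq k\,Z_{m-1}+(m-1)V_{m+1}+(k-m+1)V_{m-1},\\
\widehat Z_m&\simeq k\,V_{m+1}+m\,Z_{m+1}+(k-m)Z_{m-1}.
\end{align*}
So \eqref{eq:Y} holds with $Y_m=kV_m$.

Just after part (i), we have
\begin{align*}
X^\bu_m&\simeq m\,R_m(k),& X^\circ_m&\simeq(k-m)R_m(k),\\
Y_m&\simeq k(m-1)L_m(k),& Z_m&\simeq(k-m)L_m(k).
\end{align*}
Since $(k-1)m=k(m-1)+(k-m)$, property (b) of Lemma~\ref{lem:regroup} holds at this moment. By that lemma it still holds at the end of part (ii), so $X^\circ_m\simeq Z_m$ there.

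An odd marking that avoids $y$ exists only if $\pi(y)\neq y$. Such a marking is the same thing as an odd marking of $\pi$ with $y$ erased. Hence $X^\circ_m=R_m(k-1)$ at the end of the stage. Also $Z_m=L_m(k-1)$ by definition. This completes the induction. As before, each step makes a single recursive call, so the bijection runs in polynomial time. \qed

\section{Relation with Jackson's formula}\label{sec:jackson}

We finally count the tables. For $\varepsilon=(\varepsilon_2,\ldots,\varepsilon_n)\in\{\pm1\}^{n-1}$, give a blank the weight $2x$ and a letter of value $j$ the weight $\varepsilon_j$. The total weight of $A_k$ is $\varepsilon_2+\cdots+\varepsilon_{k-1}+k\varepsilon_k$. This equals $2a\,\varepsilon_k$, where $a$ is the number of $j\in\{2,\ldots,k\}$ with $\varepsilon_j=\varepsilon_k$. If $\varepsilon$ has $s$ negative entries, the total weight of all possible rows is therefore
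\begin{equation}\label{eq:row}
2^n\prod_{a=-s}^{n-1-s}(x+a)=2^n\,n!\binom{x+n-1-s}{n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cor}]
The weight \eqref{eq:row} is symmetric in $\varepsilon_2,\ldots,\varepsilon_n$. The functions $\prod_{j\in I}\varepsilon_j$, for $I\subseteq\{2,\ldots,n\}$, are linearly independent. So the number of rows with $p$ blanks whose set of odd values is $I$ depends only on $p$ and $|I|$.

When $r=1$, every $e_k$ is at most $1$, and a sorted sequence has no cut. By Lemma~\ref{lem:sort} and Theorem~\ref{thm:general}, the rows with $p$ blanks and $n-m$ odd values then correspond to the permutations with $p$ cycles equipped with an odd marking of size $m$. To build such a permutation, choose the marks, choose the permutation induced on them, and insert the other points one at a time. This gives $\binom nm\,o(m,p)\,m(m+1)\cdots(n-1)$ objects. Dividing by $\binom{n-1}{n-m}$, we find $n!\,o(m,p)/m!$ rows for each $I$ of size $n-m$.

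A table is odd when each $j\in\{2,\ldots,n\}$ is an odd value of an odd number of its rows. There are $N(\mathbf m)$ ways to choose the sets of odd values of the rows with this property and with sizes $n-m_i$. Theorem~\ref{thm:main} now gives the formula.
\end{proof}

To recover the generating series, use the variable $x_i$ in row $i$. Multiplying the weight of a table by $\varepsilon_2\cdots\varepsilon_n$ and averaging over $\varepsilon$ retains exactly the odd tables. An odd table has at least $n-1$ letters, and its number of letters is congruent to $n-1$ modulo $2$, so \eqref{eq:genus} holds. In particular $4^g\,2^{p_1+\cdots+p_r}=2^{rn-n+1}$. Theorem~\ref{thm:main} and \eqref{eq:row} give
\[
\sum_{\bp}\kappa^n_{\bp}\prod_{i}x_i^{p_i}
=n!^{\,r-1}\sum_{s=0}^{n-1}(-1)^s\binom{n-1}{s}\prod_{i}\binom{x_i+n-1-s}{n}.
\]
By Vandermonde's identity, the coefficient of $\prod_i\binom{x_i}{p_i}$ on the right is
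\[
n!^{\,r-1}\sum_{s=0}^{n-1}(-1)^s\binom{n-1}{s}\prod_i\binom{n-1-s}{n-p_i}.
\]
By inclusion--exclusion, the last sum counts the $r$-tuples of subsets of $[n-1]$, of sizes $n-p_i$, whose union is $[n-1]$. Passing to complements, we see that it is the coefficient of $\prod_iz_i^{p_i-1}$ in $\bigl(\prod_i(1+z_i)-\prod_iz_i\bigr)^{n-1}$. This is Jackson's formula \cite{J} for the series computed in the main theorem of \cite{V}.

\end{document}
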